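\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{Claim}{Claim}[section]

\newcommand{\prf}{\vspace{.05in}\noindent {\sc Proof} \hspace{.05in}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bl}{{\mathcal L}}
\newcommand{\rk}{\mathop{\rm rank}\nolimits}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the Product Theorem for\\[4pt]
Homogeneous Linear Systems of Plane Curves}\\
\vspace{0.2in}
{\large Claude. Autonomous unpublished manuscript}
\vspace{0.1in}
\end{center}

{\small
\begin{center} {\sc abstract} \end{center}
{\leftskip=30pt \rightskip=30pt
Buckley and Zompatori showed that the set of integers $n$ for which every
homogeneous linear system of plane curves through $n$ general points is
non--special is closed under multiplication. We give a short proof of this
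theorem, in the sharp form in which only four systems are assumed to be
non--special. Their proof relies on a Generalized Transversality Lemma, which
is the subject of a separate paper. We avoid that lemma by using the symmetry
among the base points. The only tools are a Vandermonde determinant and the
semicontinuity of the rank of a matrix.\par}}

\section*{Introduction}

Let $\bl_d(m^n)$ denote the linear system of curves of degree $d$ in the
complex projective plane having multiplicity at least $m$ at each of $n$
general points. A system of this kind is \textit{homogeneous}. Its equations
depend on $\binom{d+2}{2}$ coefficients, subject to $n\binom{m+1}{2}$ linear
conditions, so its \textit{expected dimension} is
$$e(d,m,n)=\max\left\{\binom{d+2}{2}-n\binom{m+1}{2},\ 0\right\}-1 .$$
The system is \textit{non--special} when it has this dimension. Equivalently,
the matrix of the conditions has maximal rank: if the system is not empty, then
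the conditions are independent. As rank is lower semicontinuous, it suffices to
check this at one configuration of $n$ distinct points. The case $m=0$ is
trivial, and we take $m\geq1$ throughout.

We prove the following two theorems of Buckley and Zompatori \cite{bz}.

\begin{theorem}
\label{thm}
Let $n_1,n_2$ be positive integers. If $\bl_d(m^{n_1})$ and $\bl_d(m^{n_2})$
are non--special for all $d$ and $m$, then so is $\bl_d(m^{n_1n_2})$.
\end{theorem}

The second theorem says which systems are needed for a given $d$ and $m$.

\begin{theorem}
\label{thm2}
Fix $d,m,n_1,n_2$, and let $k$ be an integer with
$$\tfrac12\left(-3+\sqrt{1+4n_2m(m+1)}\right)\leq k\leq
\tfrac12\left(-1+\sqrt{1+4n_2m(m+1)}\right).$$
If the four systems
$$\bl_d(k^{n_1}),\quad \bl_d((k+1)^{n_1}),\quad
\bl_{k-1}(m^{n_2}),\quad \bl_k(m^{n_2})$$
are non--special, then so is $\bl_d(m^{n_1n_2})$.
\end{theorem}

Theorem~\ref{thm} extends Evain's result on $4^h$ points \cite{ev1}.
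Non--speciality has since been proved for every square number of points
\cite{ev2,cm3,roe}, but this does not give the theorems for arbitrary $n_1$ and
$n_2$. Repeated use of Dumnicki's splitting theorem \cite[Theorem 1]{dum} gives
Theorem~\ref{thm2} except when $\binom{d+2}{2}$ lies strictly between
$n_1\binom{k+1}{2}$ and $n_1\binom{k+2}{2}$.

The proof in \cite{bz} follows the method of Ciliberto and Miranda \cite{cm1}.
It degenerates the plane to a surface with $n_1+1$ components, matches sections
along the $n_1$ double curves by the Generalized Transversality Lemma of
\cite{bz2}, and computes the dimension of a fibered product case by case. Here
the plane stays fixed and there are no cases. We shrink each of $n_1$ groups of
$n_2$ points, so that its conditions become the vanishing of an initial string
of Taylor coefficients at one point. If the limit conditions were dependent and
had a nonzero solution, every solution would gain an extra order of vanishing
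at one of the $n_1$ points, hence by symmetry at all of them. This is ruled out
by the non--speciality of $\bl_d((k+1)^{n_1})$.

The ingredients of Sections~\ref{degen} and~\ref{trans} are known, and we prove
them in the form that we need. The collision of a group of points to this
monomial scheme is due to Evain \cite[Proposition 14]{ev2}. Claim~\ref{wr} is
the classical nonvanishing of a Wronskian, essentially a special case of the
Transversality Lemma on one line of Hirschowitz and of Ciliberto and Miranda
(see \cite{cm1}). Our contribution is the argument of Section~\ref{comp}, which
replaces both the appeal to \cite{bz2} and the dimension computations of
\cite{bz}. No result from the references is used in
Sections~\ref{degen}--\ref{proof}.

\section{Degeneration of the Base Points}
\label{degen}

Fix $d,m,n_1,n_2,k$ as in Theorem~\ref{thm2}, and put $N=n_2\binom{m+1}{2}$.
The bounds on $k$ say that $k\geq0$ and
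$$N=\binom{k+1}{2}+c\qquad\hbox{with }\ 0\leq c\leq k+1 .$$
We work in the affine plane. Let $R=\bc[x,y]$, and let $R_d$ be the space of
polynomials of degree at most $d$, with $R_{-1}=0$. List the monomials in the
order
$$1,\ x,\ y,\ x^2,\ xy,\ y^2,\ x^3,\ \ldots$$
Let $B$ be the span of the first $N$ of them. These are the monomials of degree
less than $k$ together with the first $c$ monomials of degree $k$. Let
$\tau:R\to B$ be the truncation which discards all other monomials.

Let $G$ be the group of affine automorphisms of $\bc^2$. For
$g=(g_1,\ldots,g_{n_1})\in G^{n_1}$ put $p_i=g_i(0)$ and define
$$\Phi_0:R_d\longrightarrow B^{n_1},\qquad
f\longmapsto\bigl(\tau(f\circ g_1),\ldots,\tau(f\circ g_{n_1})\bigr).$$
Finally, for distinct points $q_1,\ldots,q_{n_2}$ of $\bc^2$, let $I\subset R$
be the ideal of polynomials with multiplicity at least $m$ at every $q_j$.

\begin{Claim}
\label{lim}
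Suppose that $R=B\oplus I$ for some choice of the $q_j$, and that $\Phi_0$ has
maximal rank for some $g$ with the $p_i$ distinct. Then $\bl_d(m^{n_1n_2})$ is
non--special.
\end{Claim}

\prf
Give $x^ay^b$ the weight $w(x^ay^b)=(k+1)(a+b)+b$. A monomial in $B$ has
$b\leq k$, so its weight is smaller than that of every later monomial. Let
$\pi:R\to B$ be the projection with kernel $I$, and for $t\neq0$ put
$$\delta_t(x,y)=(t^{k+1}x,\ t^{k+2}y),\qquad
\pi_t(f)=\bigl(\pi(f\circ\delta_t)\bigr)\circ\delta_t^{-1}.$$
The map $\pi_t$ fixes the monomials in $B$. If $\mu$ is any other monomial and
$\pi(\mu)=\sum a_\nu\nu$, where $\nu$ runs over the monomials in $B$, then
$$\pi_t(\mu)=\sum a_\nu\,t^{w(\mu)-w(\nu)}\,\nu ,$$
and all the exponents are positive. So $\pi_t$ extends polynomially to $t=0$,
with value $\tau$. The maps
$$\Phi_t:R_d\longrightarrow B^{n_1},\qquad
f\longmapsto\bigl(\pi_t(f\circ g_1),\ldots,\pi_t(f\circ g_{n_1})\bigr)$$
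therefore specialize to $\Phi_0$, and have maximal rank for small $t$.

For $t\neq0$, a polynomial $f\in R_d$ lies in $\ker\Phi_t$ exactly when
$f\circ g_i\circ\delta_t\in I$ for all $i$, that is, when $f$ has multiplicity
at least $m$ at all the points $g_i(\delta_t(q_j))$. For small $t\neq0$ these
$n_1n_2$ points are distinct, and the kernel has dimension
$\max\{\dim R_d-n_1N,\,0\}=e(d,m,n_1n_2)+1$.
\eop

The next two sections verify the two hypotheses of this claim.

\section{The Transversality of Binary Forms}
\label{trans}

For $s\in\bc$ let $\sigma_s(x,y)=(x,\,y+sx)$. The coefficients of a form of
degree $k$ are listed in the order $x^k,x^{k-1}y,\ldots,y^k$, as above.

\begin{Claim}
\label{wr}
Let $U$ be a vector space of forms of degree $k$, and let $0\leq l\leq k+1$.
For general $s$, the map $U\to\bc^l$ which sends $\varphi$ to the first $l$
coefficients of $\varphi\circ\sigma_s$ has maximal rank.
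\end{Claim}

\prf
Let $u=\dim U$. It is enough to show that the map is bijective for $l=u$, since
it is then surjective for $l\leq u$ and injective for $l\geq u$. Choose a basis
$\varphi_1,\ldots,\varphi_u$ for which the polynomials $h_i(y)=\varphi_i(1,y)$
are monic of distinct degrees $e_i$. The coefficient of $x^{k-j}y^j$ in
$\varphi_i\circ\sigma_s$ is $h_i^{(j)}(s)/j!$. The Wronskian
$\det\bigl(h_i^{(j)}(s)\bigr)_{1\leq i\leq u,\ 0\leq j<u}$ is a nonzero
polynomial in $s$, because its top coefficient is the Vandermonde determinant
$$\det\bigl(e_i(e_i-1)\cdots(e_i-j+1)\bigr)=\prod_{i<i'}(e_{i'}-e_i)\neq0 .$$
Any $s$ which is not one of its roots will do.
\eop

\begin{Claim}
\label{split}
If $\bl_{k-1}(m^{n_2})$ and $\bl_k(m^{n_2})$ are non--special, then
$R=B\oplus I$ for some choice of the $q_j$.
\end{Claim}

\prf
For general $q_j$ the hypothesis gives $I\cap R_{k-1}=0$ and
$\dim(I\cap R_k)=k+1-c$. Hence taking the part of degree $k$ maps $I\cap R_k$
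isomorphically onto a space $U$ of forms, of dimension $k+1-c$. Apply
Claim~\ref{wr} with the roles of $x$ and $y$ exchanged. After moving the $q_j$
by a linear automorphism, no nonzero member of $U$ has its last $k+1-c$
coefficients all zero. This means that $B\cap I=0$. Since $\dim B=N$ and $I$ is
defined by $N$ linear conditions, $R=B\oplus I$.
\eop

\section{Rank of the Limit Map $\Phi_0$}
\label{comp}

For $1\leq i\leq n_1$ and a monomial $\mu$ of degree at most $k$, consider the
linear form on $R_d$
$$\lambda_{i,\mu}(f)=\hbox{the coefficient of $\mu$ in $f\circ g_i$}.$$
We call it a \textit{condition of degree} $\deg\mu$ \textit{at} $p_i$. The
conditions of degree less than $k$ at $p_i$ express multiplicity at least $k$
there, and those of degree at most $k$ express multiplicity at least $k+1$. The
conditions with $\mu\in B$ are the components of $\Phi_0$.

There are finitely many sets of pairs $(i,\mu)$, and $G^{n_1}$ is irreducible.
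So we can fix a $g$, with the $p_i$ distinct, at which every set of conditions
has the largest rank that it attains on $G^{n_1}$. Permuting the factors of
$G^{n_1}$ shows that these largest ranks are symmetric. Thus, for our $g$,
$$\hbox{the rank of a set of conditions is unchanged by permuting the indices
$i$.}\eqno(*)$$

\begin{Claim}
\label{main}
If $\bl_d(k^{n_1})$ and $\bl_d((k+1)^{n_1})$ are non--special, then $\Phi_0$
has maximal rank for this $g$.
\end{Claim}

\prf
Suppose not. Then $K=\ker\Phi_0$ is nonzero, and the components of $\Phi_0$
satisfy a nontrivial linear relation. Since $K\neq0$, the system
$\bl_d(k^{n_1})$ is not empty, so the conditions of degree less than $k$ are
independent. The relation therefore involves a condition of degree $k$, say at
$p_1$. Put
$$V=\{f\in R_d\ :\ {\rm mult}_{p_1}f\geq k,\ \
\tau(f\circ g_i)=0\hbox{ for all }i\geq2\}.$$
Let $U$ consist of the parts of degree $k$ of the polynomials $f\circ g_1$ with
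$f\in V$, and let $\alpha:U\to\bc^c$ take the first $c$ coefficients. Then $K$
is the kernel of the composite $V\to U\to\bc^c$, so
$$\dim K=\dim V-\rk\alpha .$$
Replacing $g_1$ by $g_1\circ\sigma_s$ leaves $V$ unchanged and replaces $U$ by
$U\circ\sigma_s$. By the choice of $g$ this cannot lower $\dim K$, so it cannot
raise $\rk\alpha$. Hence $\alpha$ has maximal rank, by Claim~\ref{wr}.

Our relation, restricted to $V$, is a nontrivial relation among the $c$
components of $\alpha$. So $\alpha$ is not surjective, and it must be
injective. Consequently every $f\in K$ has multiplicity at least $k+1$ at
$p_1$.

In other words, adjoining all the conditions at $p_1$ to the components of
$\Phi_0$ does not raise their rank. By $(*)$ the same holds at each $p_i$, so
every $f\in K$ has multiplicity at least $k+1$ at all the $p_i$. Thus
$\bl_d((k+1)^{n_1})$ is not empty. As it is non--special, all the conditions
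$\lambda_{i,\mu}$ are independent, which contradicts the existence of the
relation.
\eop

\section{Proof of Theorems~\ref{thm} and~\ref{thm2}}
\label{proof}

Under the assumptions of Theorem~\ref{thm2}, Claims~\ref{split} and~\ref{main}
supply the two hypotheses of Claim~\ref{lim}. Hence $\bl_d(m^{n_1n_2})$ is
non--special, and Theorem~\ref{thm2} is proved.

The two bounds on $k$ differ by $1$, so an admissible integer $k$ always
exists. Under the assumptions of Theorem~\ref{thm} the four corresponding
systems are non--special, and Theorem~\ref{thm2} applies to every $d$ and $m$.
\eop

\section{Applications}
\label{appl}

\subsection{The case of $4^a9^b$ points}

All the systems $\bl_d(m^4)$ and $\bl_d(m^9)$ are non--special
\cite[Theorem 2.5]{cm2}, and trivially so are the systems $\bl_d(m^1)$.
Induction with Theorem~\ref{thm} recovers the following result of \cite{bz},
whose case $b=0$ is the theorem of \cite{ev1}.

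\begin{theorem}
If $n=4^a9^b$ with $a,b\geq0$, then $\bl_d(m^n)$ is non--special for all $d$
and $m$.
\end{theorem}

\subsection{Groups with unequal multiplicities}

The proof needs the $n_1$ groups of points to be copies of one another, but it
never uses that the multiplicities within a group agree. If we let $I$ be the
ideal of polynomials with multiplicity at least $m_j$ at $q_j$, the same
argument gives the following statement, with the obvious extension of the
notation.

\begin{theorem}
Let $N=\sum_{j=1}^{n_2}\binom{m_j+1}{2}$, and let $k\geq0$ satisfy
$\binom{k+1}{2}\leq N\leq\binom{k+2}{2}$. If $\bl_d(k^{n_1})$,
$\bl_d((k+1)^{n_1})$, $\bl_{k-1}(m_1,\ldots,m_{n_2})$ and
$\bl_k(m_1,\ldots,m_{n_2})$ are non--special, then so is
$\bl_d(m_1^{n_1},\ldots,m_{n_2}^{n_1})$.
\end{theorem}

\end{document}
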